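# The higher Bott relation from projective space: a short computation of $T(2)_*K(ku)$ and $T(2)_*K(ku/p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge5$, theorems of Ausoni and Bayındır say that $T(2)_*K(ku)$ and $T(2)_*K(ku/p)$ arise from $T(2)_*K(\ell)$ and $T(2)_*K(\ell/p)$ by adjoining the higher Bott element $b$, a $(p-1)$-st root of $-v_2$. We prove both theorems without topological Hochschild or cyclic homology. The relation $b^{p-1}=-v_2$ comes from computing the equivariant Euler characteristic of $\mathbb{CP}^{p-1}$ in two ways. The rest is a transfer argument, which works for every algebra over the $p$-complete Adams summand.

## 1. Introduction

Fix a prime $p\ge5$. Let $V=V(1)=\mathbb S/(p,v_1)$ and $T(2)=V[v_2^{-1}]$. Let $\ell$ be the connective Adams summand, and let $\ell_p\to ku_p$ be its $p$-completed inclusion into complex $K$-theory. Let $b\in V_{2p+2}K(ku)$ be Ausoni's higher Bott element, recalled in §2. Regard the polynomial ring $\mathbb F_p[b]$ as an $\mathbb F_p[v_2]$-algebra by $v_2=-b^{p-1}$.

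**Theorem.**

(a) In $T(2)_*K(ku_p)$ we have $b^{p-1}=-v_2$.

(b) For every $E_1$-$\ell_p$-algebra $A$, base change and multiplication by $b$ give an isomorphism
$$\mathbb F_p[b]\otimes_{\mathbb F_p[v_2]}T(2)_*K(A)\xrightarrow{\ \cong\ }T(2)_*K(ku_p\wedge_{\ell_p}A).$$

This gives the three main results of [Bay]. As there, $\ell/p$ is the connective first Morava $K$-theory, taken as an $E_1$-$\ell_p$-algebra, and $ku/p=ku_p\wedge_{\ell_p}\ell/p$. The spectra $K(\mathit{ff}(\ell_p))$ and $K(\mathit{ff}(ku_p))$ are the cofibres of the transfers $K(L/p)\to K(L_p)$ and $K(KU/p)\to K(KU_p)$, where capital letters indicate that $v_1$ is inverted.

**Corollary.** There are isomorphisms

1. $T(2)_*K(ku)\cong T(2)_*K(\ell)[b]/(b^{p-1}+v_2)$ of $\mathbb F_p[b]$-algebras;
2. $T(2)_*K(ku/p)\cong T(2)_*K(\ell/p)\otimes_{\mathbb F_p[v_2]}\mathbb F_p[b]$ of $\mathbb F_p[b]$-modules;
3. $T(2)_*K(\mathit{ff}(ku_p))\cong T(2)_*K(\mathit{ff}(\ell_p))\otimes_{\mathbb F_p[v_2]}\mathbb F_p[b]$ of $\mathbb F_p[b]$-modules.

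### Previous work

Ausoni [Aus] proved (1) by computing $V_*TC(ku_p)$. Bayındır [Bay] shortened that proof, and proved (2) and (3); statement (3) was a conjecture of Ausoni and Rognes [AR]. Bayındır's proof uses:

* root adjunction for ring spectra [ABM] and graded cyclotomic spectra;
* Ausoni's computations of $V_*THH(ku)$ and of the trace of $b$;
* the computation of logarithmic $THH$ in [RSS];
* the Dundas–Goodwillie–McCarthy theorem and the purity theorem [LMMT].

The recent preprint [Syn] computes the mod $(p,v_1)$ syntomic cohomology of $ku$. It rederives the Bott relation by detecting a multiplicative extension in a cobar complex for $TC^-(ku)$. Both [Aus] and [Syn] also give information before $v_2$ is inverted, which is not the subject of [Bay] or of this paper.

There are related results at all heights. Westerland [Wes, §1.4] gives an invertibility theorem for a Picard-graded Bott class in $L_{K(n+1)}K(E_n)$, and compares this class with $b$ using Ausoni's theorem. Ben-Moshe, Carmeli, Schlank and Yanovski [BCSY] prove that telescopically localized $K$-theory carries cyclotomic extensions to cyclotomic extensions of the next height. Their proof uses purity, higher semiadditivity and descent for $\pi$-finite $p$-groups.

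### What is new

The contribution is the proof, which uses none of the theorems just listed. It also yields (b) for arbitrary $A$, with no connectivity or finiteness hypothesis.

The group $G=C_p\times C_p$ acts on $\mathbb{CP}^{p-1}$. Computing the Euler characteristic by the projective bundle formula, and again by counting cells, gives an identity
$$1+L+\dots+L^{p-1}=\sum_{C\subset G,\ |C|=p}[G/C]-[G]\qquad\text{in }K(ku_p)^0(BG),$$
where $L$ is a local system of rank one. We evaluate it on one homology class of $BG$. The left side gives $b^{p-1}$ and the right side gives $-v_2$. This evaluation is the new step.

The only theorem about algebraic $K$-theory needed for the Theorem, and for (2) and (3), is Waldhausen's additivity theorem [Wal]. The other inputs are four classical facts of homotopy theory, stated in §2. To remove the $p$-completions in (1) we also use the localization sequence and Mitchell's vanishing theorem.

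Three ideas are borrowed. Clausen, Mathew, Naumann and Noel [CMNN, §7] use this action on $\mathbb{CP}^{p-1}$, and twisted $K$-theory, to find relations among local systems for their Swan induction theorems. Proposition 4 is a connective relation of their kind. The model for §4 is the use of the transfer for $BC_p$ to compare the ordinary Bott element with $v_1$ [DFST]. Proposition 3 adapts the usual transfer proof of Galois descent [Tho].

## 2. Classical inputs and the element $b$

Write $k=ku_p$, so that $\pi_*k=\mathbb Z_p[u]$. The group $\Delta=\mu_{p-1}\subset\mathbb Z_p^\times$ acts on $k$ by Adams operations $\psi^\delta$. These are maps of $E_\infty$-$\ell_p$-algebras with $\psi^\delta u=\delta u$. As an $\ell_p$-module, $k$ is free on $1,u,\dots,u^{p-2}$.

Put $n=2p^2-2$ and $X=K(\mathbb Z,3)$, and let $[a]\colon X\to X$ be multiplication by $a$. Ordinary (co)homology has $\mathbb F_p$ coefficients unless others are shown.

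**(F1)** [Oka; Toda, Theorem 5.2; see also Aus, §2]. The spectrum $V$ is a homotopy associative and commutative ring spectrum, and $BP_*V=BP_*/(p,v_1)$. For $m\le 2p^2+2p$, the group $\pi_mV$ is $\mathbb F_p$ if $m$ is one of
$$0,\quad 2p-3,\quad 2p^2-2p-2,\quad 2p^2-2p-1,\quad 2p^2-5,\quad 2p^2-2,\quad 2p^2+2p-6,\quad 2p^2+2p-5,$$
and is zero otherwise. The generator $v_2\in\pi_nV$ maps to $v_2\in BP_*V$.

**(F2)** [Car]. The ring $H^*X$ is free graded-commutative on primitive classes. These are $\iota$, $P^1\iota$ and $w=\beta P^1\iota$, of degrees $3$, $2p+1$ and $2p+2$, two classes of degrees $2p^2+1$ and $2p^2+2$, and classes of degree greater than $2p^3$.

**(F3)** [Qui, §4]. Let $\tau$ be the stable cohomotopy class on $BC_p$ obtained by transferring $1$ along $EC_p\to BC_p$. Its image in $BP^*(BC_p)=BP^*[[e]]/([p](e))$ is
$$[p](e)/e\equiv v_2e^{p^2-1}\pmod{p,\ v_1,\ e^{p^2}},$$
where $e$ is the Euler class and $[p](e)$ is the $p$-series.

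**(F4)** The nilpotence theorem [DHS]. For a $p$-local ring spectrum $R$, the kernel of $\pi_*R\to BP_*R$ consists of nilpotent elements.

The inclusion of line bundles $BU(1)\to SL_1(ku)$ is an infinite loop map. Delooping it and composing with $ku\to k$ gives $\lambda\colon X\to BSL_1(k)$. The inclusion of rank one modules among perfect modules then gives a map of ring spectra
$$\phi\colon\Sigma^\infty_+X\to K(k),$$
which factors through $K(ku)$ [Aus, §3].

Since $H_4X=H_5X=0$, (F1) shows that $V_{2p+2}X\to H_{2p+2}X=\mathbb F_p$ is an isomorphism. Let $b'\in V_{2p+2}X$ be the class with $\langle w,b'\rangle=1$, and put $b=\phi_*b'$. Ausoni's element is also the image of a generator of this group. So it agrees with ours up to a scalar in $\mathbb F_p^\times$, which affects none of our statements.

Since $w$ is primitive,
$$\langle w^m,(b')^m\rangle=m!\,.\tag{2.1}$$

The following properties are due to Ausoni; (ii) is a weak form of [Aus, Proposition 2.7]. We include proofs.

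**Lemma 1.** (i) $\psi^\delta b=\delta b$ for $\delta\in\Delta$. (ii) $b^p=c\,v_2b$ for some $c\in\mathbb F_p$.

*Proof.* (i) The space $BSL_1(k)$ has homotopy groups $\mathbb Z_p$ in odd degrees $\ge3$, and no others. So $\lambda$ extends over the $p$-completion $K(\mathbb Z_p,3)$, where $[\delta]$ is defined and multiplies $b'$ by $\delta$.

The maps $\psi^\delta\lambda$ and $\lambda[\delta]$, restricted to $X$, agree on $\pi_3$. By (F2), $H^m(X;\mathbb Z_p)=0$ for $3<m\le2p+1$. By obstruction theory the two maps are homotopic on the $(2p+2)$-skeleton of $X$, which carries $b'$.

(ii) Consider the Atiyah–Hirzebruch spectral sequence for $V_*X$ in total degree $2p^2+2p$. By (F1) and (F2), its nonzero terms are
$$H_{2p^2+2p}X,\qquad H_{2p+5}X\otimes\pi_{2p^2-5}V,\qquad H_{2p+2}X\otimes\pi_nV.$$
These homology groups are dual to the lines spanned by $w^p$, $\iota w$ and $w$. The class $(b')^p$ is not detected in the first term, by (2.1). It is not detected in the second, because $[-1]$ acts by $-1$ on $(b')^p$ and by $+1$ on that term. So it is a multiple of $v_2b'$. ∎

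## 3. Two applications of additivity

Let $B$ be a connective $k$-algebra with an augmentation $B\to k$. Let $\mathcal D_B$ be the stable $\infty$-category of $B$-modules that are perfect over $k$.

**Lemma 2.** Let $\theta\colon M\to N$ be a map in $\mathcal D_B$ that becomes an equivalence after inverting $u$. Suppose that $\pi_*M$ is free over $\mathbb Z_p[u]$, and that $\pi_0B$ acts on $\pi_*N$ through the augmentation. Then $[M]=[N]$ in $K_0(\mathcal D_B)$.

*Proof.* The map $\pi_*\theta$ is injective, so the cofibre $Q$ of $\theta$ has $\pi_*Q=\pi_*N/\pi_*M$. This is a finitely generated $u$-power torsion $\mathbb Z_p[u]$-module, hence is finitely generated over $\mathbb Z_p$. The ring $\pi_0B$ acts on it through the augmentation.

Thus $Q$ has a finite Postnikov tower in $B$-modules, and each layer is a shift of the cofibre of a map between finite sums of copies of $H\mathbb Z_p$. But $H\mathbb Z_p$ is the cofibre of $u\colon\Sigma^2k\to k$. So it lies in $\mathcal D_B$ and has class zero. Hence $[Q]=0$. ∎

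### Descent

For an $E_1$-$\ell_p$-algebra $A$, put $A_k=k\wedge_{\ell_p}A$.

**Proposition 3.** Base change induces an isomorphism $V_*K(A)\cong(V_*K(A_k))^\Delta$. The same holds with $T(2)$ in place of $V$.

*Proof.* Let $i\colon K(A)\to K(A_k)$ be base change, and let $r\colon K(A_k)\to K(A)$ be restriction of scalars. Since $\psi^\delta i=i$ and $p-1$ is invertible in $\mathbb F_p$, it suffices to show that
$$ri=p-1,\qquad ir=\sum_{\delta\in\Delta}\psi^\delta.$$
The first formula holds because $k\wedge_{\ell_p}M\simeq\bigoplus_{j=0}^{p-2}\Sigma^{2j}M$, naturally in the $A$-module $M$.

For the second, let $B=k\wedge_{\ell_p}k$. This is a $k$-algebra through the left factor, augmented by multiplication, and $\pi_0B=\mathbb Z_p$. Let $k_\delta$ denote $k$, made a $B$-module by the ring map $(1,\psi^\delta)\colon B\to k$. These ring maps assemble to a map of $B$-modules
$$B\to\bigoplus_{\delta\in\Delta}k_\delta.$$
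On homotopy it is a map of free $\mathbb Z_p[u]$-modules with matrix $(\delta^ju^j)$, for $\delta\in\Delta$ and $0\le j\le p-2$. The Vandermonde matrix $(\delta^j)$ is invertible over $\mathbb Z_p$. So Lemma 2 gives $[B]=\sum_\delta[k_\delta]$.

For $N\in\mathcal D_B$, the $A_k$-bimodule $N\wedge_{\ell_p}A$ is perfect as a left module. Tensoring with it is an exact endofunctor of $\operatorname{Perf}(A_k)$, which depends exactly on $N$. By additivity we obtain a homomorphism $K_0(\mathcal D_B)\to[K(A_k),K(A_k)]$. It sends $[k_\delta]$ to $\psi^\delta$. It sends $[B]$ to $ir$, because $B\wedge_{\ell_p}A\simeq A_k\wedge_AA_k$. ∎

### Projective space

Let $\zeta=e^{2\pi i/p}$. Let $\widetilde G\subset U(p)$ be generated by the scalars $U(1)$, the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and the cyclic permutation matrix. Then $G=\widetilde G/U(1)\cong C_p\times C_p$ acts on $P=\mathbb{CP}^{p-1}$. The central extension gives a fibre sequence
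$$BU(1)\to B\widetilde G\to BG\xrightarrow{f}X.$$

Now take $B=k[G]$, so that $\mathcal D_B=\operatorname{Fun}(BG,\operatorname{Perf}(k))$. Let $L_a\in\mathcal D_B$ be the rank one local system classified by $\lambda\circ[a]\circ f$. For a finite $G$-complex $Y$, write $k[Y]=k\wedge Y_+$.

**Proposition 4.** In $K_0(\mathcal D_{k[G]})$ we have
$$\sum_{a=0}^{p-1}[L_a]=\sum_C\big[k[G/C]\big]-\big[k[G]\big],$$
where $C$ runs over the $p+1$ subgroups of order $p$.

*Proof.* We show that both sides equal the class of $k[P]$.

*Left side.* The canonical nullhomotopy of $B\widetilde G\to X$ trivializes the pullback of $L_a$ to $B\widetilde G$. On the fibre $BU(1)=\Omega X$, this trivialization is the map $\Omega(\lambda[a])\colon BU(1)\to SL_1(k)$. By the definition of $\lambda$, it is multiplication by $\eta^a$, where $\eta$ is the universal line bundle (or its dual, depending on sign conventions).

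The space $P_{hG}\simeq(S^{2p-1})_{h\widetilde G}$ maps to $B\widetilde G$ over $BG$, and on fibres this is the standard inclusion $P\to BU(1)$. Pull the trivialization back to $P_{hG}$ and take its adjoint along $P_{hG}\to BG$. We get a $k[G]$-module map $k[P]\to L_a$ whose underlying $k$-module map is $\eta^a\in k^0(P)$.

The classes $1,\eta,\dots,\eta^{p-1}$ form a basis of $KU^*(P)$. Hence
$$k[P]\to L_0\oplus\dots\oplus L_{p-1}$$
becomes an equivalence after inverting $u$. The module $\pi_*k[P]$ is free, and $G$ acts trivially on $\pi_*L_a$ because $X$ is simply connected. So Lemma 2 applies.

*Right side.* If $g\in\widetilde G$ is not scalar, there is $h\in\widetilde G$ with $hgh^{-1}=\zeta g$. So $g$ has $p$ distinct eigenvalues, and $h$ permutes its eigenlines cyclically. Therefore $P^C\cong G/C$ for each subgroup $C$ of order $p$, and $P^G$ is empty.

An equivariant triangulation thus builds $P$ from $\coprod_CG/C$ by attaching finitely many free cells. So the class of $k[P]$ is $\sum_C[k[G/C]]+m[k[G]]$ for an integer $m$. Ordinary Euler characteristics give $p=p(p+1)+mp^2$, so $m=-1$. ∎

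## 4. The Bott relation

**Proposition 5.** The class $b^{p-1}+v_2\in V_nK(k)$ is nilpotent.

*Proof.* Let $E=BP\wedge V$. By (F4), applied to $V\wedge K(k)$, it suffices to show that $b^{p-1}=-v_2$ in $E_nK(k)$.

**The identity in cohomology.** A local system $BG\to\operatorname{Perf}(k)^{\simeq}$ determines a map $\Sigma^\infty_+BG\to K(k)$. By additivity this defines a homomorphism $K_0(\mathcal D_{k[G]})\to K(k)^0(BG)$. It sends $[L_a]$ to $\phi\circ[a]\circ f$.

The unit $\mathbb S\to K(k)$ is induced by the functor $S\mapsto k[S]$ on finite sets. So, for a finite $G$-set $S$, the class of $k[S]$ comes from the stable cohomotopy class of the covering $S_{hG}\to BG$, which is the transfer of $1$ [KP]. For $S=G/C$ this class is $\tau_C=\chi_C^*\tau$, where $\chi_C\colon G\to C_p$ has kernel $C$. For $S=G\cong G/C_1\times G/C_2$, with $C_1\ne C_2$, it is $\tau_{C_1}\tau_{C_2}$. Proposition 4 therefore gives
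$$\sum_{a=0}^{p-1}\phi\circ[a]\circ f=\sum_C\tau_C-\tau_{C_1}\tau_{C_2}\qquad\text{in }[\Sigma^\infty_+BG,K(k)].\tag{4.1}$$

**The test class.** The ring $E_*=\mathbb F_p[v_2,v_3,\dots]$ vanishes in degrees strictly between $0$ and $n$. Hence
$$\widetilde E_nY\cong H_nY\quad\text{for every connected pointed space }Y.\tag{4.2}$$
Write $H^*BG=\Lambda(s,t)\otimes\mathbb F_p[x,y]$, with $x=\beta s$ and $y=\beta t$. Let $z\in\widetilde E_nBG\cong H_nBG$ be the class that reads off the coefficient of $x^{p-1}y^{p^2-p}$. We apply both sides of (4.1) to $z$.

**The left side gives $b^{p-1}$.** The group $H^3(BG;\mathbb Z)\cong\mathbb Z/p$ is generated by the integral Bockstein of $st$. The class $f$ is nonzero, since $\widetilde G$ is nonabelian. So $f^*\iota$ is a nonzero multiple of $xt-sy$. Applying $\beta P^1$, we see that $f^*w$ is a nonzero multiple of $x^py-xy^p$. For $1\le a\le p-1$ it follows that
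$$\langle w^{p-1},([a]f)_*z\rangle=\big\langle x^{p-1}y^{p-1}(x^{p-1}-y^{p-1})^{p-1},z\big\rangle=1.$$

By (F2), $H^nX$ is spanned by $w^{p-1}$. By (2.1), $\langle w^{p-1},(b')^{p-1}\rangle=(p-1)!=-1$. So (4.2) gives $([a]f)_*z=-(b')^{p-1}$ in $\widetilde E_nX$. The term $a=0$ contributes zero, since $z$ is a reduced class. The total is $-(p-1)b^{p-1}=b^{p-1}$.

**The right side gives $-v_2$.** This side factors through the sphere. So its value on $z$ is computed by the Kronecker pairing $BP^*(BG)\otimes E_*(BG)\to E_*$, and we may work modulo $(p,v_1)$.

The class $z$ comes from the $n$-skeleton of $BG$, where every product of more than $p^2-1$ Euler classes vanishes. By (F3), therefore,
$$\langle\tau_{C_1}\tau_{C_2},z\rangle=0,\qquad\langle\tau_C,z\rangle=v_2\,\langle e_C^{p^2-1},z\rangle,$$
where $e_C=\chi_C^*e$. The last pairing lies in $E_0=\mathbb F_p$, so it can be computed in ordinary cohomology.

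Choose the $\chi_C$ so that the $e_C$ reduce to $y$ and to $x+ay$, for $a\in\mathbb F_p$. The forms $y$ and $x$ contribute zero. For $a\ne0$ we have
$$(x+ay)^{p^2-1}=\frac{x^{p^2}+(ay)^{p^2}}{x+ay}=\sum_{j=0}^{p^2-1}x^{p^2-1-j}(-ay)^j,$$
so the coefficient of $x^{p-1}y^{p^2-p}$ is $(-a)^{p(p-1)}=1$. The total is $(p-1)v_2=-v_2$. ∎

## 5. Proofs of the main results

**Proof of the Theorem.** (a) In the graded-commutative ring $T(2)_*K(k)$, the element $b^{p-1}$ differs from the unit $-v_2$ by a nilpotent element, by Proposition 5. So $b$ is a unit. Lemma 1(ii) now gives $b^{p-1}=c\,v_2$. Hence $b^{p-1}+v_2=(c+1)v_2$ is both nilpotent and an $\mathbb F_p$-multiple of a unit. It is therefore zero.

(b) Let $M=T(2)_*K(A_k)$. It is a module over $T(2)_*K(k)$, compatibly with the actions of $\Delta$. It splits as $M=\bigoplus_{j=0}^{p-2}M_j$, where $\psi^\delta$ acts on $M_j$ by $\delta^j$. Proposition 3 identifies $M_0$ with $T(2)_*K(A)$. Since $b$ is a unit and $\psi^\delta b=\delta b$, multiplication by $b^j$ is an isomorphism $M_0\to M_j$. As $\mathbb F_p[b]$ is free over $\mathbb F_p[v_2]$ on $1,b,\dots,b^{p-2}$, this proves (b). ∎

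**Proof of the Corollary.** For (2), take $A=\ell/p$.

For (3), the transfer $K(KU/p)\to K(KU_p)$ is induced by a $k$-linear functor, so its cofibre is a $K(k)$-module. Restriction of scalars along $L_p\to L/p$ commutes with $k\wedge_{\ell_p}-$. Since $\mathbb F_p[b]$ is flat over $\mathbb F_p[v_2]$, the maps in (b) for $A=L/p$ and $A=L_p$ extend to a map of long exact sequences. The five lemma gives (3).

For (1), take $A=\ell_p$. The map in (b) is then a ring map, so it gives (1) for $\ell_p$ and $ku_p$. It remains to see that $T(2)_*K(R)\to T(2)_*K(R_p)$ is an isomorphism for $R=\ell$ and $R=ku$. This is standard. It follows at once from [LMMT], but there is also a classical argument, as follows.

Let $B$ be a connective ring spectrum in which $p$ is invertible. The fibre of $BGL(B)\to BGL(\pi_0B)$ is simply connected, with uniquely $p$-divisible homotopy groups. So $K(B)\to K(\pi_0B)$ is a mod $p$ equivalence. Mitchell's theorem [Mit] says that $T(2)_*K$ vanishes on discrete rings, so $T(2)_*K(B)=0$.

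Apply this to $B=R[1/p]$ and $B=R_p[1/p]$. The localization sequence then shows that $T(2)_*K(R)$ and $T(2)_*K(R_p)$ can be computed from the subcategories of $p$-power torsion perfect modules. These are the thick subcategories generated by $R\wedge\mathbb S/p$ and $R_p\wedge\mathbb S/p$. Base change is an equivalence between them, because $R\to R_p$ is a mod $p$ equivalence. This proves (1). ∎

## References

* [ABM] C. Ausoni, H. Ö. Bayındır, T. Moulinos, *Adjunction of roots, algebraic K-theory and chromatic redshift*, arXiv:2211.16929.
* [AR] C. Ausoni, J. Rognes, *Algebraic K-theory of the fraction field of topological K-theory*, arXiv:0911.4781.
* [Aus] C. Ausoni, *On the algebraic K-theory of the complex K-theory spectrum*, Invent. Math. 180 (2010), 611–668.
* [Bay] H. Ö. Bayındır, *Algebraic K-theory of the two-periodic first Morava K-theory*, arXiv:2305.14308.
* [BCSY] S. Ben-Moshe, S. Carmeli, T. Schlank, L. Yanovski, *Descent and cyclotomic redshift for chromatically localized algebraic K-theory*, arXiv:2309.07123.
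* [Car] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Henri Cartan 7 (1954/55).
* [CMNN] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent and vanishing in chromatic algebraic K-theory via group actions*, arXiv:2011.08233.
* [DFST] W. Dwyer, E. Friedlander, V. Snaith, R. Thomason, *Algebraic K-theory eventually surjects onto topological K-theory*, Invent. Math. 66 (1982), 481–491.
* [DHS] E. Devinatz, M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory I*, Ann. of Math. 128 (1988), 207–241.
* [KP] D. Kahn, S. Priddy, *Applications of the transfer to stable homotopy theory*, Bull. Amer. Math. Soc. 78 (1972), 981–987.
* [LMMT] M. Land, A. Mathew, L. Meier, G. Tamme, *Purity in chromatically localized algebraic K-theory*, J. Amer. Math. Soc. 37 (2024).
* [Mit] S. Mitchell, *The Morava K-theory of algebraic K-theory spectra*, K-Theory 3 (1990), 607–626.
* [Oka] S. Oka, *Multiplicative structure of finite ring spectra and stable homotopy of spheres*, in Lecture Notes in Math. 1051, Springer, 1984.
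* [Qui] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971), 29–56.
* [RSS] J. Rognes, S. Sagave, C. Schlichtkrull, *Logarithmic topological Hochschild homology of topological K-theory spectra*, arXiv:1410.2170.
* [Syn] *The mod $(p,v_1)$ syntomic cohomology of $ku$*, arXiv:2612.08918.
* [Tho] R. Thomason, *Algebraic K-theory and étale cohomology*, Ann. Sci. École Norm. Sup. 18 (1985), 437–552.
* [Toda] H. Toda, *On spectra realizing exterior parts of the Steenrod algebra*, Topology 10 (1971), 53–65.
* [Wal] F. Waldhausen, *Algebraic K-theory of spaces*, in Lecture Notes in Math. 1126, Springer, 1985.
* [Wes] C. Westerland, *A higher chromatic analogue of the image of J*, arXiv:1210.2472.
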